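# Slow Manifolds for PDE with Fast Reactions and Arbitrary Cross Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct slow manifolds for two-component fast reaction systems on an interval, with cross diffusion of arbitrary size. We assume only that the critical manifold attracts under the fast reaction and that the limit equation, which is now quasilinear, is parabolic. The dimension of the manifold can be any integer $N$ between a constant and $c\varepsilon^{-1/2}$, and solutions are tracked at the rate $cN^2$. For the reversible reaction studied by Desvillettes, Kuehn, Sulzbach, Tang and Tran, this removes the smallness conditions on the cross diffusion, the reaction and the initial layer, and the tracking is global in time. In two or more space dimensions we show that normally hyperbolic slow manifolds can fail to exist.

## 1 Introduction

Fenichel's theorem [Fen] reduces a fast-slow ODE to an invariant manifold near the equilibria of its fast part. The persistence theory for semiflows [BLZ] does not apply directly when the slow variable solves a PDE, because the high modes of that variable are themselves fast. Hummel and Kuehn [HK] therefore retain only the low modes and use a spectral gap. This approach has been extended to fast reactions [KS1], thin domains [KS2] and renormalized systems [KS3].

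The convergence of individual solutions in fast reaction limits is better understood. It is known for reversible reactions with unequal diffusion coefficients [BH], and Bouton [Bou] obtained rates for the triangular SKT system without smallness of the cross diffusion. Such results do not provide invariant manifolds.

We consider, with homogeneous Neumann conditions,
$$
\partial_tu=(d+\delta)\Delta u+\varepsilon^{-1}g(u,v)+\phi(u,v),\qquad
\partial_tv=d\Delta v+\delta\Delta u+\psi(u,v).\tag{1.1}
$$
The main example is the reaction $\mathcal U\rightleftharpoons2\mathcal W$, with concentrations $u$ and $w=v-u$ and competitive sources:
$$
g=-u+\kappa(v-u)^2,\qquad\phi=(a_0-b_0u-c_0v)u,\qquad\psi=(a_0-b_0u-c_0v)v.\tag{1.2}
$$
Here $\delta$ is the difference between the diffusion coefficients of the two substances. If $u=h(v)$ solves $g=0$, the formal limit is
$$
\partial_tv^0=\Delta\big(dv^0+\delta h(v^0)\big)+\psi(h(v^0),v^0).\tag{1.3}
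$$

The closest earlier work is by Desvillettes, Kuehn, Sulzbach, Tang and Tran [DKSTT]. They construct slow manifolds for an abstract version of (1.1), assuming that $\delta\to0$, that a spectral gap condition holds and that trajectories converge. Their Theorem 2.2 treats (1.2) on an interval. It requires $\delta=o(\sqrt\varepsilon)$, an initial layer of size $O(\sqrt\varepsilon)$, and smallness of $\kappa$ in terms of the data. Thus the two substances diffuse equally fast in the limit, and (1.3) is semilinear. We remove all three restrictions.

For fixed $\delta$, the $j$-th mode of (1.3) at a constant state $v$ decays at a rate close to $(d+\delta h'(v))j^2$. The spectral gaps therefore move with the state by much more than their length. We change space and time, depending on the state and on $N$, so that the $N$-th gap of the full system stays in place. The resulting equation is still not a small perturbation of a linear one. However, after a change of unknown it is monotone with respect to a fixed indefinite quadratic form, and this suffices for a Lyapunov-Perron argument.

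Several ingredients come from elsewhere. The change of space adapts the classical Liouville transformation. Removing a drift by a multiplier follows Kukavica [Kuk1] and Kostianko and Zelik [KZ], and letting the multiplier depend on finitely many modes is taken from [KZ]. A recent construction for scalar semilinear equations [Kuk2] uses the zero number, which is not available for systems. Weighted $L^2$ spaces in the Lyapunov-Perron method go back to [Mik], see also [Zel]; for indefinite quadratic functionals see [Ani]. Our counterexample compares spectra at equilibria, as in [MSS, Rom], and uses the phase-field structure of mass-conserving systems [MO].

**Organization of the paper.** Section 2 states the results. The manifolds are constructed in Section 3. Section 4 treats the initial layer and the reversible reaction, and Section 5 contains the counterexample. Three technical proofs are deferred to Section 6.

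## 2 Problem Setting and Main Results

### 2.1 General Existence Theory

Except in Theorem 2.4 and Section 5, the domain is an interval, rescaled to $(0,\pi)$. Unknowns are extended to even $2\pi$-periodic functions, so that $H^2$ includes the boundary condition. We write $\|\cdot\|$ for the $L^2$ norm, $P_j$ for the projection onto frequencies less than $j$, and $P_j^\perp=I-P_j$. Solutions are continuous in $H^2$ and $C^1$ in $L^2$.

*Assumption on the nonlinearities.*

**(N)** The functions $g,\phi,\psi$ are smooth. On an open interval $\mathcal J$ there is a smooth function $h$ with $g(h(v),v)=0$ and $\partial_ug(h(v),v)<0$.

*Assumption on the diffusion.*

**(D)** We have $d>0$, $d+\delta>0$, and $a(v):=d+\delta h'(v)>0$ on $\mathcal J$.

Assumption (D) says that (1.1) and (1.3) are parabolic. All constants below are locally uniform in $\delta$, so $\delta=\delta(\varepsilon)\to0$ is also allowed.

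We identify $(u,v)$ with $z=(v,r)$, where $r=u-h(v)$. The critical manifold is $S_0=\{r=0\}$. For a compact interval $J\subset\mathcal J$ put
$$
\|z\|_\varepsilon=\|z\|_{H^2}+\varepsilon^{-1}\|z_2\|,\qquad
\mathcal K(R,J)=\{z:\ \|z\|_\varepsilon\le R,\ v\text{ takes values in }J\}.
$$

**Definition 2.1.** A finite-dimensional $C^1$ manifold is *normally hyperbolic with rate $\lambda$* at an equilibrium if its tangent space there is the span of all generalized eigenvectors of the linearization whose eigenvalues have real part greater than $-\lambda$.

**Theorem 2.1.** *Assume (N) and (D). Let $R>0$, and let $J\subset\operatorname{int}J'$ be compact subintervals of $\mathcal J$. There are $R',N_0,\theta_0,c,C>0$ such that, whenever*
$$N\ge N_0,\qquad\varepsilon N^2\le\theta_0,$$
*there is an $N$-dimensional $C^1$ submanifold $S=S_{\varepsilon,N}$ of $H^2\times H^2$ with the following properties.*

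1. *$S$ is locally invariant under (1.1).*
2. *$S\subset\mathcal K(R',J')$. In particular, $\|u-h(v)\|_{H^{2\alpha}}\le C\varepsilon^{1-\alpha}$ on $S$ for $0\le\alpha\le1$.*
3. *Let $t_N=CN^{-2}\log N<T\le\infty$. If a solution $z$ stays in $\mathcal K(R,J)$ on $[0,T]$, there is a solution $z^*$ on $S$ with*
$$\|z(t)-z^*(t)\|_{H^2}\le e^{-cN^2t}\qquad(t_N\le t\le T).$$
4. *Every equilibrium in $\mathcal K(R,J)$ lies on $S$, and $S$ is normally hyperbolic there with a rate in $[cN^2,CN^2]$.*
5. *Let a solution lie on $S$ for $-t_0\le t\le T$, where $t_0>0$ and $T<\infty$. Suppose that the solution of (1.3) with $v^0(0)=v(0)$ takes values in $J'$ on $[0,T]$. Then, for every $m$,*
$$\sup_{[0,T]}\|(u,v)-(h(v^0),v^0)\|_{H^m}\le C_{m,t_0,T}\,\varepsilon.$$

One may keep $N$ fixed as $\varepsilon\to0$. At the other end of the range, $N\sim\varepsilon^{-1/2}$ gives attraction on the time scale of the reaction itself.

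The next theorem shows that solutions enter and remain in a set $\mathcal K(R,J)$, so that convergence of trajectories need not be assumed. Write $g(h(v)+r,v)=-\gamma(v,r)r$. The basin of attraction for the fast reaction is the open set
$$\mathcal B=\{(v,r):\ v\in\mathcal J,\ \gamma(v,sr)>0\text{ for }0\le s\le1\}.$$

**Theorem 2.2.** *Assume (N) and (D). Let $M,T>0$, and let $\mathcal B_0\subset\mathcal B$ and $J_0\subset\mathcal J$ be compact. There are $R,C,\varepsilon_0>0$ and a compact interval $J\subset\mathcal J$ with the following property. Suppose that $\|z(0)\|_{H^2}\le M$, that $z(0)$ takes values in $\mathcal B_0$, and that the solution of (1.3) with $v^0(0)=v(0)$ takes values in $J_0$ on $[0,T]$. Then, for $\varepsilon\le\varepsilon_0$, the solution $z$ exists on $[0,T]$ and lies in $\mathcal K(R,J)$ for $C\varepsilon|\log\varepsilon|\le t\le T$. Moreover, for all $m$ and $t_0>0$, and for $\varepsilon$ small enough,*
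$$\sup_{[t_0,T]}\|(u,v)-(h(v^0),v^0)\|_{H^m}\le C_{m,t_0}\,\varepsilon.\tag{2.1}$$

### 2.2 Fast Reversible Reactions

**Theorem 2.3.** *Consider (1.1), (1.2) with arbitrary $d,\kappa,a_0,b_0,c_0>0$ and $\delta>-d$, and let $M>0$. For all small $\varepsilon$ there is a slow manifold $S_\varepsilon=S_{\varepsilon,N}$ as in Theorem 2.1, with $N=\lfloor(\theta_0/\varepsilon)^{1/2}\rfloor$, such that the following holds. Every solution with*
$$0\le u(0)\le v(0),\qquad\|(u(0),v(0))\|_{H^2}\le M$$
*satisfies (2.1) for each finite $T$, and there is a solution $(u^*,v^*)$ on $S_\varepsilon$ with*
$$\|(u,v)(t)-(u^*,v^*)(t)\|_{H^2}\le e^{-ct/\varepsilon}\qquad\text{for all }t\ge C\varepsilon|\log\varepsilon|.$$

**Remark 2.1.** As in [DKSTT], the regularity proved for the manifolds is $C^1$. Unlike the manifolds there, ours are graphs in nonlinear coordinates and not over a fixed space of Fourier modes. The estimate (2.1) has no error term in $\delta$ or in the size of the initial layer, but we claim it only for positive times.

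### 2.3 Higher Dimensions

On $(0,\pi)^n$ consider the same reaction with linear sources,
$$
\partial_tu=(1+\delta)(\Delta u+u-1)+\frac{w^2-u}\varepsilon,\qquad
\partial_tw=\Delta w+w-1-\frac{w^2-u}\varepsilon.\tag{2.2}
$$
With $v=u+w$, this is (1.1) with $d=1$.

**Theorem 2.4.** *Let $n\ge2$ and $\bar\delta>0$. There are $C_0,\varepsilon_0>0$ such that, for $0<\delta\le\bar\delta$ and $\varepsilon\le\varepsilon_0$, system (2.2) has a continuous curve of uniformly bounded positive equilibria $(u_s,w_s)_{0\le s\le1}$, at distance $O(\varepsilon)$ from $S_0$ in $L^\infty$, with the following property. No finite-dimensional $C^1$ submanifold of $H^2\times H^2$ contains this curve and is normally hyperbolic at each of its points with rates $\lambda_s$ satisfying*
$$C_0\delta^{-2}\le\lambda_1\le\varepsilon^{-1}.$$

Hence Theorem 2.1 does not extend to $n\ge2$. For rates of order $1/\varepsilon$, the obstruction already appears when $\delta$ is a large multiple of $\sqrt\varepsilon$.

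## 3 Existence of Slow Manifolds

In this section we prove Theorem 2.1. Constants may depend on $R$, but not on $N$ or $\varepsilon$.

### 3.1 Normal Form and Symmetrizer

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$. In the variable $z$, system (1.1) reads
$$
z_t=A(v)z_{xx}+b(v)v_x^2+f(z)-\varepsilon^{-1}\gamma(z)r\,e_2,\qquad
A=\begin{pmatrix}a&\delta\\ \delta h'(1-h')&d+\delta-\delta h'\end{pmatrix},\tag{3.1}
$$
with smooth $b$ and $f$. Since $\operatorname{tr}A=2d+\delta$ and $\det A=d(d+\delta)$, the matrix $A$ lies in the open set
$$\mathfrak A=\{A:\ A_{11}>0,\ \operatorname{tr}A>0,\ \det A>0\}.$$

We modify the coefficients outside a neighbourhood of $J'\times\{0\}$ so that they are globally defined and bounded with all derivatives, $\inf\gamma>0$, and $A$ ranges in a compact subset of $\mathfrak A$. For small $\varepsilon$ this changes nothing on $\mathcal K(R',J')$, where $\|r\|_\infty\le CR'\varepsilon^{3/4}$.

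The following two lemmas are proved in Section 6. The first is an inequality of the kind used in the Popov criterion of control theory.

**Lemma 3.1.** *There are a symmetric positive definite matrix $G$ and numbers $\ell,c>0$, with $G,\ell$ smooth in $A\in\mathfrak A$ and $c$ locally uniform, such that*
$$(GY+\zeta e_2)\cdot(AY+\zeta e_2)\ge c(|Y|^2+\zeta^2)+\ell\,\zeta Y_2\qquad(Y\in\mathbb R^2,\ \zeta\in\mathbb R).\tag{3.2}$$

**Lemma 3.2.** *If a solution stays in $\mathcal K(R,J)$ on $[0,T]$ and $\varepsilon$ is small, then $\|z(t)\|_{H^3}\le C(1+t^{-1/2})$. For $t\ge t_0>0$ and every $m$, one has $\|z(t)\|_{H^m}+\varepsilon^{-1}\|r(t)\|_{H^m}\le C_{m,t_0}$.*

### 3.2 A Lyapunov-Perron Theorem under Monotonicity

Let $\Lambda$ be a self-adjoint operator with compact resolvent on a Hilbert space $X$. Assume that $|\Lambda|\ge1$ and $\Lambda\ge-\lambda$, where $\lambda\ge1$. Let $P$ be its negative spectral projection. Let $X_1=D(\Lambda)$, with norm $\|\Lambda\cdot\|$, and $X_{1/2}=D(|\Lambda|^{1/2})$. Given a continuous nonnegative quadratic form $\mathfrak q$ on $X_1$, put $\mathcal O_j=\{\mathfrak q<j\}$.

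For $F\in C^1(\mathcal O_4;X)$ and a constant $L\ge1$, the following condition replaces the spectral gap condition:
$$
\|(DF(U)+\lambda)\eta\|\le L\|\Lambda\eta\|,\qquad
\langle(DF(U)+\lambda)\eta,\Lambda\eta\rangle\le-L^{-1}\|\Lambda\eta\|^2.\tag{M}
$$

**Proposition 3.1.** *Assume (M) for all $U\in\mathcal O_4$ and $\eta\in X_1$. There are $\hat F\in C^1(X_1;X)$, equal to $F$ on $\mathcal O_3$, and a graph $\mathcal M=\Phi(PX)$, with $P\Phi=I$, on which $U_\tau=\hat F(U)$ generates a flow. With $C=C(L)$, the following hold.*

(a) *$\Phi$ is continuous into $X_1$. The backward orbit through $\Phi(U_-)$ is a $C^1$ function of $U_-$ with values in $C([-1,0];X_{1/2})$.*

(b) *$\langle\Lambda\eta,\eta\rangle\le0$ for every difference $\eta$ of two points of $\mathcal M$.*

(c) *Let $U$ be a solution on $[0,\tau_1]$ with $\|\hat F(U)\|\le B_0$. Let $U^*$ be an orbit on $\mathcal M$ with $\|P(U-U^*)(\tau_1)\|\le B_0e^{-\lambda\tau_1}$. Then*
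$$\|(U-U^*)(\tau_1)\|\le C\lambda B_0e^{-\lambda\tau_1},\qquad
\|\Lambda(U-U^*)(\tau)\|\le C\lambda^2B_0e^{-\lambda\tau/2}\quad(3/\lambda\le\tau\le\tau_1).$$

(d) *Every equilibrium lies on $\mathcal M$, and $\mathcal M$ is normally hyperbolic there with rate $\lambda$.*

The proof is in Section 6.3. We now bring (3.1) into a form satisfying (M).

### 3.3 Change of Space and Time

Put $\nu=N-\frac12$ and $\theta=\varepsilon\nu^2$. For $\sigma\in[\frac12\inf a,2\sup a]$, define $k=k(v,\sigma)>0$ and $s=s(v,\sigma)$ by the dispersion relation
$$
k^2A(v)\binom1{\theta s}+\gamma(v,0)s\,e_2=\sigma\binom1{\theta s}.\tag{3.3}
$$
At $\theta=0$ this is an invertible linear system for $(k^2,s)$, and $k^2=\sigma/a$. For small $\theta$, the implicit function theorem gives a smooth solution with uniformly bounded derivatives and $k_\sigma\ge c$.

For a state $z$, define a number $\sigma$, a coordinate $y$ and a function $Z$ by
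$$
\int_0^\pi k(v(x),\sigma)\,dx=\pi,\qquad y(x)=\int_0^xk(v(x'),\sigma)\,dx',\qquad Z(y(x))=z(x).
$$
The first equation has a unique solution, since $k$ increases with $\sigma$ from values below $1$ to values above $1$. Conversely, $Z$ determines $\sigma$ through $\int_0^\pi k(Z_1,\sigma)^{-1}dy=\pi$, and then $x(y)=\int_0^yk^{-1}$.

Thus $z\mapsto Z$ is a homeomorphism of $H^2\times H^2$. This map and its inverse preserve bounds in $H^2$ and in $\|\cdot\|_\varepsilon$, and are Lipschitz for the $L^2$ norm on bounded subsets of $H^2$. They also preserve the class of curves that are continuous in $H^2$ and $C^1$ in $L^2$.

Along a solution set $d\tau=\sigma\,dt$. Then $\partial_x=k\partial_y$ and $z_t=\sigma Z_\tau+y_tZ_y$. Insert the first component of (3.1) into $y_t$ and integrate by parts. This gives
$$
y_t=\int_0^y\frac{k_vv_t+k_\sigma\sigma_t}k=kk_v(AZ_y)_1+\mathcal V,\qquad
\mathcal V=\int_0^y\Big(Q+\sigma_t\frac{k_\sigma}k\Big).
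$$
Here $Q$ is an even polynomial of degree two in $Z_y$, with coefficients smooth in $(Z,\sigma)$. The number $\sigma_t$ is determined by $\mathcal V(\pi)=0$, so $\mathcal V$ is a function of $Z$ alone. No factor $\varepsilon^{-1}$ occurs in it.

Consequently (3.1) is equivalent to
$$
Z_\tau=\mathcal G(Z):=\mathsf AZ_{yy}-(\varepsilon\sigma)^{-1}\gamma(Z)Z_2e_2+\mathsf f-\sigma^{-1}\mathcal VZ_y,\qquad\mathsf A=k^2A/\sigma,\tag{3.4}
$$
where the components of $\mathsf f$ have the same form as $Q$. Put
$$\mathsf g=\gamma(Z_1,0)/\sigma,\qquad\mathsf B=\partial\mathsf f/\partial Z_y-\sigma^{-1}\mathcal VI.$$
The matrix $\mathsf B$ is odd in $y$. It depends smoothly on $Z$ from $H^1$ to $L^2$, from $H^2$ to $H^1$, and from $W^{1,\infty}$ to $L^\infty$, with derivatives bounded on bounded sets.

On bounded subsets of $H^2$ we have
$$
D\mathcal G(Z)\xi=\mathsf A\xi_{yy}-\varepsilon^{-1}\mathsf g\,\xi_2e_2+\mathsf B\xi_y+\mathcal R\xi,\qquad
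\|\mathcal R\xi\|\le C(1+\varepsilon^{-1}\|Z_2\|)\|\xi\|_\infty.\tag{3.5}
$$
Indeed, $|D\sigma\,\xi|\le C\|\xi\|_\infty$, and one integration by parts gives $\|D\mathcal V\,\xi\|_\infty\le C\|\xi\|_\infty$.

### 3.4 Change of Unknown

Let $R_1$ bound $\|Z\|_\varepsilon$ for $z\in\mathcal K(R,J)$. Put
$$K=\lfloor N^{3/5}\rfloor,\qquad\mathcal P=\{p\in P_KL^2:\ \|p\|_{H^2}<2R_1\}.$$
From now on, $\mathsf A,\mathsf B,\mathsf g,s$ without an argument are evaluated at $Z=pe_1$, with $p\in\mathcal P$. Write $G(\mathsf A)=E^TE$, where $E$ is upper triangular with positive diagonal. Define
$$
\beta=E_{11}\exp\Big(-\int_0^y\frac{\mathsf B_{11}}{2\mathsf A_{11}}\Big),\qquad
\mathsf M=\beta\begin{pmatrix}1&0\\ \theta s&1\end{pmatrix}E^{-1},
$$
$$
\mathsf m=\frac{\mathsf g}{E_{22}^2},\qquad
\mathsf b=\frac{\mathsf B_{21}-\mathsf A_{21}\mathsf B_{11}/\mathsf A_{11}}{E_{11}E_{22}\,\mathsf m}.
$$
Since $\mathsf B$ is odd, $\beta$ is even and periodic, and $\mathsf b$ is odd.

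Fix a constant $\bar{\mathsf m}\ge1$ that bounds all the functions $\mathsf m$. Let
$$
\Lambda_1=-\partial_y^2-\nu^2,\qquad\Lambda_2=-\partial_y^2+\bar{\mathsf m}/\varepsilon,\qquad
\mathcal N=\varepsilon^{-1}\Lambda_2^{-1}(\bar{\mathsf m}-\mathsf m).
$$
The norm of $\mathcal N$ on $L^2$ is at most $1-c$, so $\mathcal Q=(I-\mathcal N)^{1/2}$ is defined by the binomial series. From $\Lambda_2\mathcal N=\mathcal N^*\Lambda_2$ we get
$$
\Lambda_2\mathcal Q=\mathcal Q^*\Lambda_2,\qquad\mathcal Q^*\Lambda_2\mathcal Q=-\partial_y^2+\mathsf m/\varepsilon.\tag{3.6}
$$
Our change of unknown is the invertible linear operator
$$
\mathcal T(p)q=\Big(w_1,\ \mathcal Q\big(w_2-\varepsilon P_{2N}(\mathsf b\,\partial_yw_1)\big)\Big),\qquad w=\mathsf M^{-1}q.
$$
We also use the norm $|q|_\theta=\|q_1\|+\theta^{-1}\|q_2\|$.

**Lemma 3.3.** *The operators $\mathcal T^{\pm1}$ depend smoothly on $p\in\mathcal P$. They are uniformly bounded for each of the norms $\|\cdot\|$, $|\cdot|_\theta$ and $\|\cdot\|_{H^2}$. The operator norm of $D(\mathcal T^{\pm1})[\rho]$ is at most $CK\|\rho\|$ for the first two norms, and at most $CK^2\|\rho\|$ for the third. On $L^2$, the norm of $D^2\mathcal T[\rho,\rho']$ is at most $CK^4\|\rho\|\|\rho'\|$.*

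*Proof.* We treat the three factors of $\mathcal T$ separately, using $\|\rho\|_{H^j}\le CK^j\|\rho\|$.

The coefficients $\mathsf M^{\pm1}$ and $\mathsf m$ are smooth functions of $p$ from $H^j$ to $H^j$ for $j=1,2$, with derivatives bounded on $\mathcal P$. So is $\theta^{-1}(\mathsf M^{\pm1})_{21}$. This gives the bounds for multiplication by $\mathsf M^{\pm1}$.

The coefficient $\mathsf b$ is smooth from $H^2$ to $H^1$. The operator $w_1\mapsto\varepsilon P_{2N}(\mathsf b\,\partial_yw_1)$ has norm at most $C\theta N^{-1}\|\mathsf b\|_{H^1}$ on $L^2$ and on $H^2$. Since $K^2/N\le K$, this gives the bounds for the second factor.

Finally, $\mathcal N$ is multiplication by $1-\mathsf m/\bar{\mathsf m}\in[0,1-c]$, followed by a Fourier multiplier of norm one. It is therefore a uniform contraction also for the norm $\|w_{yy}\|+C_1\|w\|$, if $C_1$ is large. The series for $\mathcal Q^{\pm1}$ can thus be differentiated termwise, with respect to $\mathsf m\in L^\infty$ on $L^2$ and with respect to $\mathsf m\in H^2$ on $H^2$. ∎

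We regard $U=(p,W)$ as independent variables, and set
$$q=\mathcal T(p)^{-1}W,\qquad Z=pe_1+q.$$
Consider the system $U_\tau=F(U)$ with components
$$
F^p=P_K\mathcal G_1(Z),\qquad F^W=\mathcal T\big(\mathcal G(Z)-F^pe_1\big)+D\mathcal T[F^p]q.\tag{3.7}
$$
For its solutions, $Z$ solves (3.4) and the quantity
$$\mathfrak c(U):=P_Kq_1=P_KZ_1-p$$
is conserved. On $\{\mathfrak c=0\}$, system (3.7) is equivalent to (3.4).

Take $X=P_KL^2\times L^2\times L^2$, $\Lambda=\operatorname{diag}(-\nu^2,\Lambda_1,\Lambda_2)$ and $\lambda=\nu^2$. Then $PU=(p,P_NW_1,0)$ and $\dim PX=K+N$. Let
$$\mathfrak q(U)=R_1^{-2}\|p\|_{H^2}^2+R_2^{-2}\big(\|W\|_{H^2}^2+K^4|W|_\theta^2\big).$$
If $z\in\mathcal K(R,J)$ and $p=P_KZ_1$, then $\|q\|_{H^2}+K^2|q|_\theta\le CR_1$. We can therefore fix $R_2$ so that $\mathfrak q(U)\le2$ for all such $z$.

On $\mathcal O_4$, Lemma 3.3 and interpolation give
$$
\|q\|_{H^2}+K^2|q|_\theta+K^{1/2}\|q\|_{W^{1,\infty}}+\|F^p\|\le C,\qquad
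\varepsilon^{-1}\|Z_2\|+\|\mathcal G(Z)\|\le C\nu^2K^{-2}.\tag{3.8}
$$

### 3.5 The Monotonicity Estimate

**Proposition 3.2.** *For $N$ large and $\theta$ small, the field (3.7) satisfies (M) on $\mathcal O_4$, with $L$ independent of $N$ and $\varepsilon$.*

*Proof.* Let $\eta=(\rho,\omega)$. We call a term *negligible* if its $L^2$ norm is at most $C(\theta+N^{-1/5})\|\Lambda\eta\|$, and write $\simeq$ for equality up to such terms.

*Step 1: variation of $p$.* Let $\omega=0$. The variation of $Z$ is $\xi=\rho e_1+q'$, where $q'=D(\mathcal T^{-1})[\rho]W$. By Lemma 3.3,
$$\|\xi\|_{H^2}\le CK^2\|\rho\|,\qquad|q'|_\theta\le CK^{-1}\|\rho\|,\qquad\|\xi\|_\infty\le CK^{1/2}\|\rho\|.$$
Since $\varepsilon^{-1}\|\xi_2\|\le\nu^2|q'|_\theta$, formulas (3.5) and (3.8) give
$$\|D\mathcal G(Z)\xi\|\le C(K^2+\nu^2K^{-1})\|\rho\|.$$
The remaining terms in the derivative of (3.7) are
$$D\mathcal T[\rho](\mathcal G-F^pe_1),\qquad D^2\mathcal T[F^p,\rho]q,\qquad D\mathcal T[DF^p\eta]q,\qquad D\mathcal T[F^p]q'.$$
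They obey the same bound, by Lemma 3.3 and (3.8). As $\|\Lambda\eta\|=\nu^2\|\rho\|$, the term $DF(U)(\rho,0)$ is negligible.

*Step 2: freezing the coefficients.* In Steps 2 to 4 let $\rho=0$. Put
$$\xi=\mathcal T^{-1}\omega=\mathsf Mw,\qquad\hat w=\mathcal Q^{-1}\omega_2.$$
Thus $w_1=\omega_1$ and $w_2=\hat w+\varepsilon P_{2N}(\mathsf b\,\partial_yw_1)$.

For integers $j\ge0$ we have $|j^2-\nu^2|\ge\frac12(j+\nu)$ and $\sum_j(j^2-\nu^2)^{-2}\le CN^{-2}$. Also $\|\Lambda_2\hat w\|\le C\|\Lambda_2\omega_2\|$ by (3.6), and $\|w_2-\hat w\|_{H^2}\le C\theta\|\partial_yw_1\|$. Hence
$$
\|\Lambda_1w\|+\|w_y\|+N\|w\|_\infty+N\|w_2\|_{H^1}+\varepsilon^{-1}\|w_2\|\le C\|\Lambda\eta\|.\tag{3.9}
$$
Since $\mathsf M$ is bounded in $H^2$, the first three bounds hold also for $\xi$. We write
$$\xi_{yy}=-\Lambda_1\xi-\nu^2\xi,\qquad\varepsilon^{-1}\xi_2=\nu^2s\mathsf M_{11}w_1+\varepsilon^{-1}\mathsf M_{22}w_2.$$
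The coefficients $\mathsf A$ and $\mathsf g$ are Lipschitz functions of $Z$ both in $L^2$ and in $L^\infty$. Evaluating the coefficients of (3.5) at $pe_1$ instead of $Z$ therefore causes an error of at most
$$C\big(\|q\|_{W^{1,\infty}}+N\|q\|\big)\|\Lambda\eta\|.$$
Since $NK^{-2}\le CN^{-1/5}$, this error and $\mathcal R\xi$ are negligible. Thus
$$D\mathcal G(Z)\xi\simeq\mathcal L\xi:=\mathsf A\xi_{yy}-\varepsilon^{-1}\mathsf g\,\xi_2e_2+\mathsf B\xi_y.$$

*Step 3: the low modes.* Let $\varphi\in P_KL^2$ with $\|\varphi\|=1$. Integration by parts gives
$$\langle\varphi,(\mathcal L\xi)_1\rangle=\langle(\mathsf A\mathsf M)_{11}\varphi_{yy},w_1\rangle+O\big(K^2\|w_2\|+K\|\xi\|_\infty\big).$$
Splitting frequencies at $N/2$ shows that $\|\Lambda_1^{-1}f\|\le C(N^{-2}\|f\|+N^{-3}\|f\|_{H^2})$. The first term on the right is therefore at most $C(K^2N^{-2}+K^4N^{-3})\|\Lambda_1w_1\|$. Together with (3.9), this shows that $DF^p\eta\simeq0$.

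Furthermore, $\|D\mathcal T[F^p]\xi\|\le CK\|\xi\|$, so this term is negligible too. We conclude that
$$DF^W\eta+\nu^2\omega\simeq\mathcal T(\mathcal L+\nu^2)\mathsf Mw.$$

*Step 4: the principal part.* With $\mathsf Z=\nu^2(I-\mathsf A)-\varepsilon^{-1}\mathsf g\,e_2e_2^T$, we have
$$
(\mathcal L+\nu^2)\mathsf Mw=-\mathsf A\mathsf M\Lambda_1w+\mathsf Z\mathsf Mw+(2\mathsf A\mathsf M_y+\mathsf B\mathsf M)w_y+(\mathsf A\mathsf M_{yy}+\mathsf B\mathsf M_y)w.
$$
By (3.9), the last term and the terms containing $\partial_yw_2$ are negligible. Relation (3.3) says that $\mathsf Z(1,\theta s)^T=0$. Hence
$$\mathsf Z\mathsf Mw=\beta E_{22}^{-1}w_2\,\mathsf Ze_2\simeq-\varepsilon^{-1}\beta E_{22}\mathsf m\,w_2e_2.$$
The definitions of $\beta$ and $\mathsf b$ give, uniformly in $y$,
$$(2\mathsf A\mathsf M_y+\mathsf B\mathsf M)e_1=\beta E_{22}\mathsf m\,\mathsf b\,e_2+O(\theta).$$
Next, $\varepsilon^{-1}w_2-\mathsf b\,\partial_yw_1\simeq\varepsilon^{-1}\hat w$, because
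$$
\|P_{2N}^\perp(\mathsf b\,\partial_yw_1)\|\le\|\mathsf b\|_\infty\|P_{3N/2}^\perp\partial_yw_1\|+\|P_{N/2}^\perp\mathsf b\|_\infty\|\partial_yw_1\|\le CN^{-1/2}\|\Lambda_1w_1\|.
$$
Finally, $\Lambda_1w_2\simeq-\hat w_{yy}$.

Define
$$Y=E^{-1}\binom{\Lambda_1w_1}{-\hat w_{yy}},\qquad\zeta=\varepsilon^{-1}E_{22}\mathsf m\,\hat w.$$
Then $\|Y\|+\|\zeta\|$ is comparable to $\|\Lambda\eta\|$, and we have shown that $(\mathcal L+\nu^2)\mathsf Mw\simeq-\beta(\mathsf AY+\zeta e_2)$. As an operator on $L^2$, $\mathcal T=\operatorname{diag}(I,\mathcal Q)\beta^{-1}E+O(\theta)$. Therefore
$$DF^W\eta+\nu^2\omega\simeq-\operatorname{diag}(I,\mathcal Q)\,E(\mathsf AY+\zeta e_2).\tag{3.10}$$

*Step 5: the sign.* By (3.6) and $E^Te_2=E_{22}e_2$,
$$E^T\operatorname{diag}(I,\mathcal Q^*)\binom{\Lambda_1\omega_1}{\Lambda_2\omega_2}=GY+\zeta e_2.$$
Pair the right side of (3.10) with $(\Lambda_1\omega_1,\Lambda_2\omega_2)$. By Lemma 3.1, the result is at most
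$$-c(\|Y\|^2+\|\zeta\|^2)+\varepsilon^{-1}\int\ell\,\mathsf m\,\hat w\hat w_{yy}.$$
The function $\ell\mathsf m$ is bounded below by a positive constant and is uniformly Lipschitz. Integration by parts and Young's inequality bound the last term by $C\varepsilon^{-1}\|\hat w\|^2\le C\varepsilon\|\zeta\|^2$.

For general $\eta$, Steps 1 and 3 show that the $p$-component of $(DF+\nu^2)\eta$ is $\simeq\nu^2\rho$. The $p$-component of $\Lambda\eta$ is $-\nu^2\rho$. Absorbing the negligible terms gives both inequalities in (M). ∎

### 3.6 Construction and Differentiability of the Slow Manifold

Let $\mathcal M=\Phi(PX)$ be given by Proposition 3.1. We remove its $K$ redundant dimensions by imposing $\mathfrak c=0$.

**Lemma 3.4.** *The map $\mathfrak c\circ\Phi$ is a $C^1$ submersion on $\{p\in\mathcal P\}$. For each $U_-$ in this set, it has a zero within distance $C\|\mathfrak c(\Phi(U_-))\|$ of $U_-$.*

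*Proof.* It suffices to show that the map
$$P_KL^2\ni\varphi\longmapsto\mathfrak c\big(\Phi(U_-+(0,P_N(\mathsf M_{11}\varphi),0))\big)$$
is strongly monotone, with a uniform constant. Let $\varphi$ now denote the difference of two arguments, and $(0,\omega)$ the difference of the corresponding points of $\mathcal M$. Proposition 3.1(b) gives
$$\|P_N^\perp\omega_1\|\le C\sqrt N\|\varphi\|,\qquad\|\omega_2\|\le C\sqrt\theta\|\varphi\|.$$
Writing $\mathcal T^{-1}\omega=\mathsf Mw$, we get $\|w_2\|\le C\sqrt\theta\|\varphi\|$. Also $\|P_N^\perp(\mathsf M_{11}\varphi)\|\le CK^2N^{-2}\|\varphi\|$ and $\mathsf M_{11}\ge c$. Hence
$$\langle\varphi,(\mathsf Mw)_1\rangle\ge\|P_N(\mathsf M_{11}\varphi)\|^2-C(K^2N^{-3/2}+\sqrt\theta)\|\varphi\|^2\ge c\|\varphi\|^2.\qquad∎$$

Choose $R'>R$ so that $\|Z\|_\varepsilon\le R_1+1$ implies $\|z\|_\varepsilon<R'$. We define $S$ as the set of states $z$ such that
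$$z\text{ corresponds to some }U\in\mathcal M\cap\mathcal O_3\cap\{\mathfrak c=0\},\qquad\|z\|_\varepsilon<R',\qquad v\text{ takes values in }\operatorname{int}J'.$$
It is parametrized by an open subset of the $N$-dimensional $C^1$ manifold $\{\mathfrak c\circ\Phi=0\}$. It is locally invariant, because $\mathfrak c$ is conserved in $\mathcal O_3$. This gives properties 1 and 2.

We next check differentiability. By Proposition 3.1(a), $Z$ depends on the parameter continuously in $H^2$ and in a $C^1$ way in $H^1$. So $Z$, and then $z$, is jointly $C^1$ in the parameter and the space variable.

The same holds for the point reached by going back a short time $\tau$ along the orbit, and the corresponding elapsed time $t$ is $C^1$ in the parameter. For fixed $\varepsilon$, system (1.1) is a semilinear heat system in $(u,v-u)$. Its solution map is $C^1$ from positive times and continuous data into $H^2$; see [Hen, Section 3.4]. Hence the parametrization is $C^1$ into $H^2$. It is an embedding, because $PU$ is a Lipschitz function of $z$ in $L^2$.

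An equilibrium in $\mathcal K(R,J)$ lies on $S$ by Proposition 3.1(d). It is smooth, so the derivative of $z\mapsto U$ there is an isomorphism of $H^2\times H^2$ onto $\ker D\mathfrak c\subset X_1$. This isomorphism conjugates the linearization of (1.1) to $\sigma DF$. Property 4 follows, with rate $\sigma\nu^2$.

### 3.7 Attraction of Trajectories

Let $z$ be as in property 3, first with $T<\infty$. It gives a solution $U$ of (3.7) on an interval $[0,\tau_1]$, with $\mathfrak q(U)\le2$, $\mathfrak c(U)=0$ and $\|F(U)\|\le CN^2$.

By Proposition 3.1(c), $\|\mathfrak c(\Phi(PU(\tau_1)))\|\le CN^4e^{-\nu^2\tau_1}$. Lemma 3.4 then gives an orbit $U^*$ on $\mathcal M$ with
$$\mathfrak c(U^*(\tau_1))=0,\qquad\|P(U-U^*)(\tau_1)\|\le CN^4e^{-\nu^2\tau_1}.$$
A second application of Proposition 3.1(c) yields
$$\|\Lambda(U-U^*)(\tau)\|\le CN^8e^{-\nu^2\tau/2}\qquad(3\nu^{-2}\le\tau\le\tau_1).\tag{3.11}$$

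Let $\tau\ge\tau_N:=30\nu^{-2}\log N$. Since $\mathfrak q(\eta)^{1/2}\le CN\|\Lambda\eta\|$, we have $U^*(\tau)\in\mathcal O_3$, and so $\mathfrak c(U^*(\tau))=0$. Lemma 3.3 gives
$$\|Z-Z^*\|_\varepsilon\le CN^2\|\Lambda(U-U^*)\|\le CN^{-5}.$$
Thus $U^*(\tau)$ corresponds to a point of $S$. If $T=\infty$, let $\tau_1\to\infty$ along a sequence for which the bounded vectors $PU^*(\tau_N)$ converge. The limit orbit has the same properties for all $\tau\ge\tau_N$.

It remains to match the two clocks. Let $\sigma,\sigma_*$ belong to $U,U^*$, and put
$$t(\tau)=\int_0^\tau\sigma^{-1},\qquad t^*(\tau)=t(\tau)+\int_\tau^{\tau_1}(\sigma^{-1}-\sigma_*^{-1}).$$
Then $dt^*/d\tau=\sigma_*^{-1}$, so $U^*$ defines a solution $z^*$ on $S$ in the time $t^*$. By (3.11), $|t^*-t|\le CN^8e^{-\nu^2\tau/2}$. Since $\|z_t\|\le C$, we obtain
$$\|z(t)-z^*(t)\|\le CN^{10}e^{-cN^2t}\qquad(t_N/2\le t\le T),$$
if the constant in $t_N$ is large. By Lemma 3.2, both solutions are bounded by $CN$ in $H^3$ for $t\ge t_N$. Interpolation gives property 3, after decreasing $c$ and increasing the constant in $t_N$.

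### 3.8 Approximation of the Slow Flow

We use the following classical facts about the scalar equation (1.3); see [LSU]. Suppose that $v^0$ takes values in a fixed compact subset of $\mathcal J$ on $[0,T]$, and let $m\ge2$. Then its $H^m$ norm on $[0,T]$ is bounded in terms of $\|v^0(0)\|_{H^m}$. On $[t_0,T]$ it is bounded independently of the data.

The difference $V=v-v^0$ solves
$$
V_t=(\bar aV+\delta r)_{xx}+c_1V+c_2r,\qquad V(0)=0,\qquad\bar a=\int_0^1a(v^0+sV)\,ds\ge c,\tag{3.12}
$$
where $c_1,c_2$ are smooth functions of $(v^0,v,r)$. In the situation of property 5, Lemma 3.2 shows that the coefficients are bounded and $r=O(\varepsilon)$ in every $H^m$, uniformly on $[0,T]$. The usual energy estimates give $V=O(\varepsilon)$ in every $H^m$. This completes the proof of Theorem 2.1. ∎

## 4 Convergence and the Reversible Reaction

### 4.1 Initial Layer

Put $\gamma^0(v)=\gamma(v,0)$ and $[\xi]_\varepsilon^2=\|\xi\|_{H^1}^2+\varepsilon^{-1}\|\xi_2\|^2$. In Section 6.2 we prove the following estimate for periodic solutions of
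$$\xi_t=A(v)\xi_{xx}-\varepsilon^{-1}\gamma^0(v)\xi_2e_2+\mathfrak f.\tag{4.1}$$
If $\|v\|_{H^2}+\|v_t\|\le R$, then
$$[\xi(t)]_\varepsilon^2+\int_0^t\|\xi\|_\varepsilon^2\le Ce^{C_Rt}\Big([\xi(0)]_\varepsilon^2+\int_0^t\|\mathfrak f\|^2\Big),\tag{4.2}$$
where $C$ does not depend on $R$.

**Lemma 4.1.** *Given $M$ and a compact set $\mathcal B_0\subset\mathcal B$, there are $t_*,\varepsilon_0>0$ with the following property. For $\varepsilon\le\varepsilon_0$, all solutions with $\|z(0)\|_{H^2}\le M$ and initial values in $\mathcal B_0$ exist on $[0,t_*]$. There they are uniformly bounded in $H^2$ and take values in a fixed compact subset of $\mathcal B$.*

*Proof.* Fix a compact neighbourhood $\mathcal B_1\subset\mathcal B$ of $\{(v,sr):(v,r)\in\mathcal B_0,\ 0\le s\le1\}$, and modify the coefficients only outside it. Let $(\hat v,\hat r)=P_{\varepsilon^{-1/2}}z(0)$. Define the layer $r^L$ pointwise by
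$$\varepsilon r^L_t=-\gamma(\hat v,r^L)r^L,\qquad r^L(0)=\hat r.$$
The flow of this ODE and its derivatives with respect to the data decay like $e(t):=e^{-ct/\varepsilon}$. Hence
$$\|r^L\|_{H^2}+\sqrt\varepsilon\|r^L\|_{H^3}\le C_Me(t).$$
Put $\tilde z=(v,\tilde r)=z-r^Le_2$ and
$$\Theta(t)=\sup_{[0,t]}\big([\tilde z]_\varepsilon^2+[\tilde z_x]_\varepsilon^2\big)+\int_0^t\big(\|\tilde z\|_\varepsilon^2+\|\tilde z_x\|_\varepsilon^2\big).$$
Then $\Theta(0)\le C_M$.

Suppose that $\Theta(t)\le R^2$. Then $\|v_t\|\le C_R$, and interpolation gives
$$\|v-v(0)\|_{W^{1,\infty}}\le C_Rt^{1/4},\qquad\|\tilde r\|_{W^{1,\infty}}\le C_R\varepsilon^{1/4}.$$
For $t\le t_*(R)$ and $\varepsilon\le\varepsilon_0(R)$, the solution therefore takes values in $\mathcal B_1$, and $\|z\|_{W^{1,\infty}}\le C_M$.

The function $\tilde z$ solves (4.1) with
$$\mathfrak f=r^L_{xx}Ae_2+bv_x^2+f(z)+\varepsilon^{-1}\big(\alpha_1\tilde r^2+\alpha_2r^L\tilde r+\alpha_3r^L(v-\hat v)\big)e_2,$$
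where the $\alpha_i$ are smooth functions of $(v,\hat v,r^L,\tilde r)$. The function $\tilde z_x$ solves (4.1) with a forcing bounded by $\|\mathfrak f_x\|+C_M\|\tilde z\|_\varepsilon$. Applying (4.2) to both, with $t_*$ small, gives
$$\Theta(t)\le C_M\Big(1+\int_0^t\|\mathfrak f\|_{H^1}^2\Big).$$
Now $\|\tilde r\|_{H^1}^2\le C\varepsilon\Theta$, and
$$\|v-\hat v\|_{H^1}^2\le C_M\varepsilon+2t\int_0^t\|v_t\|_{H^1}^2\le C_M(\varepsilon+t)(1+\Theta).$$
Therefore
$$\|\mathfrak f\|_{H^1}^2\le C_R+C_M\varepsilon^{-2}(\varepsilon+t)e(t)^2(1+\Theta).$$
The coefficient of $1+\Theta$ has time integral at most $C_M$. If $C_Rt_*\le1$, Gronwall's inequality gives $\Theta\le C_M$, with a constant independent of $R$. Choosing $R^2$ larger than this constant closes the continuation argument. ∎

### 4.2 Proof of Theorem 2.2

Increase $M$ so that $M\ge1+\sup_{[0,T]}\|v^0\|_{H^2}$. Enlarge $\mathcal B_0$ to contain a neighbourhood of $J_0\times\{0\}$. Suppose that the bounds of Lemma 4.1 hold on $[0,T']$, where $T'\le T$.

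The second component of (3.1), read as an ODE for each $x$, gives
$$\|r(t)\|\le C(\varepsilon+e^{-ct/\varepsilon}).\tag{4.3}$$
Hence $z(t)\in\mathcal K(R,J)$ for $t\ge C\varepsilon|\log\varepsilon|$, with suitable $R$ and $J$.

The coefficients of (3.12) are bounded in $W^{1,\infty}$. Testing the backward equation $-\varphi_t=\bar a\varphi_{xx}+c_1\varphi$ with $\varphi+\varphi_{xxxx}$ shows that its evolution is bounded in $H^2$. Since
$$\langle V(t),\varphi(t)\rangle=\int_0^t\langle r,\delta\varphi_{xx}+c_2\varphi\rangle,$$
estimate (4.3) yields $\|V(t)\|_{H^{-2}}\le C\varepsilon$.

On $[t_0/2,T']$, Lemma 3.2 bounds the coefficients and $r/\varepsilon$ in every $H^m$. Linear parabolic smoothing now gives (2.1) on $[t_0,T']$, with constants independent of $T'$.

In particular, if $T'\ge t_*$ and $\varepsilon$ is small, then $z(T')$ satisfies the hypotheses of Lemma 4.1 again. The bounds therefore extend to $T'+t_*$, and finitely many steps reach $T$. ∎

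### 4.3 Proof of Theorem 2.3

Let $w^0(v)=(\sqrt{1+4\kappa v}-1)/(2\kappa)$ and $h=v-w^0$. For $v\ge0$,
$$h'=1-(1+4\kappa v)^{-1/2}\in[0,1),\qquad a=(1-h')d+h'(d+\delta)>0,\qquad\gamma=1+\kappa(w+w^0(v)).$$
Thus (N) and (D) hold on a neighbourhood of $[0,\infty)$, and all states with $u,w\ge0$ belong to $\mathcal B$.

In the variables $(u,w)$ the diffusion is diagonal. For large $\bar w$, the reaction field points weakly inward on the boundary of $[0,\kappa\bar w^2]\times[0,\bar w]$. This rectangle is therefore invariant for every $\varepsilon$. We choose it to contain the data and take it as $\mathcal B_0$. The interval $J_0=[0,\kappa\bar w^2+\bar w]$ is invariant for (1.3).

Solutions of (1.3) with values in $J_0$ satisfy $\|v^0(1)\|_{H^2}\le M_1$, with $M_1$ independent of the data. Increase $M$ so that it bounds $\|z(0)\|_{H^2}$ and exceeds $M_1+1$. Apply Theorem 2.2 with $T=2$. By (2.1), $\|z(1)\|_{H^2}\le M$ for small $\varepsilon$.

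We can thus apply the theorem again at each integer time, with the same constants. It follows that $z(t)\in\mathcal K(R,J)$ for all $t\ge C\varepsilon|\log\varepsilon|$. Property 3 of Theorem 2.1, with $T=\infty$ and $N=\lfloor(\theta_0/\varepsilon)^{1/2}\rfloor$, finishes the proof. ∎

## 5 An Obstruction in Higher Dimensions

In this section we prove Theorem 2.4. Put $d_1=1+\delta$. Constants depend only on $\bar\delta$.

### 5.1 A Curve of Equilibria

We look for equilibria depending only on $x_1$, with
$$d_1(u-1)+w-1=s\cos x_1,\qquad0\le s\le1.$$
The sum of the two stationary equations then holds automatically. What remains is
$$-\varepsilon d_1(w''+w-1)+d_1w^2+w=d_1+1+s\cos x_1.\tag{5.1}$$
Let $w_s^0$ be the positive solution for $\varepsilon=0$. The functions $w_s^0\mp C\varepsilon$ are a subsolution and a supersolution, so there is a solution $w_s=w_s^0+O(\varepsilon)$.

For $\varepsilon d_1<1$, the zeroth-order part of (5.1) is strictly increasing in $w>0$. Hence $w_s$ is the only positive solution, and it depends continuously on $s$. We have $w_0=1$ and $u_s-w_s^2=O(\varepsilon)$.

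### 5.2 Counting Eigenvalues

Put $\mu=2w_s$. The linearization preserves each sector of functions $f(x_1)\cos(lx_2)$. For the variations $(W,V)$ of $(w,v)$ in this sector, it reads
$$W_t=-\mathsf KW+\varepsilon^{-1}\big(V-(1+\mu)W\big),\qquad V_t=-\mathsf K(d_1V-\delta W),\qquad\mathsf K=-\partial_1^2+l^2-1.$$
For $l\ge2$ we have $\mathsf K>0$, and this system is self-adjoint for the inner product with squared norm $\varepsilon\delta\|W\|^2+\langle\mathsf K^{-1}V,V\rangle$. The number of its eigenvalues greater than $-\lambda$ is thus the negative index of
$$
\mathsf Q=\varepsilon\delta\langle(\mathsf K-\lambda)W,W\rangle+\delta\int(1+\mu)W^2-2\delta\int VW+\langle(d_1-\lambda\mathsf K^{-1})V,V\rangle.
$$
For $\lambda>0$, this form is nondecreasing in $\mu$ and in $\mathsf K$. For $\lambda\le0$ it is positive.

Suppose that a manifold as in Theorem 2.4 exists. By normal hyperbolicity, its tangent spaces along the curve are invariant under each sector projection. The rank $n_l$ of the $l$-th projection on the tangent space is a continuous integer-valued function of $s$, so it is constant.

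At $s=0$ the coefficients are constant, and $\mathsf Q$ splits into $2\times2$ forms with $\mathsf K=j^2+l^2-1$. Suppose that $n_l\ge1$. Then $\lambda_0>0$, and by monotonicity each $2\times2$ form with $0<\mathsf K\le l^2-1$ has a negative direction. This includes $\mathsf K=j^2+3$ for $0\le j\le l-2$. Hence
$$n_l\ge1\quad\Longrightarrow\quad n_2\ge l-1\qquad(l\ge2).\tag{5.2}$$

We show that (5.2) fails at $s=1$, where $\lambda=\lambda_1\le1/\varepsilon$. First let $\mu$ and $\mathsf K$ be positive numbers. The coefficient of $W^2$ is then positive, so there is at most one negative direction. Computing the determinant shows that there is one exactly when $\mathsf K<k(\mu)^2$, where
$$k(\mu)^2=\frac\lambda{1+\delta\eta},\qquad\mu=\frac\eta{1-\eta}+\frac{\varepsilon\lambda\,\delta\eta}{1+\delta\eta},\qquad0<\eta<1.$$
For bounded $\mu$, it follows that
$$c\,\delta\sqrt\lambda\le-k'(\mu)\le C\delta\sqrt\lambda.\tag{5.3}$$

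Now take $\mu=2w_1$ and $\mu_*=\min\mu$. Since $w_1^0$ is strictly decreasing, $\mu\ge\mu_*+c_1$ on $(0,\pi/2)$ for small $\varepsilon$. Cutting the interval at $\pi/2$ with Neumann conditions lowers $\mathsf K$, and hence $\mathsf Q$. For $l=2$, the eigenvalues of $\mathsf K$ on each half are $4j^2+3$. Therefore
$$n_2\le\tfrac12k(\mu_*)+\tfrac12k(\mu_*+c_1)+2\le k(\mu_*)-c_2\delta\sqrt\lambda+2.\tag{5.4}$$

By (5.3), we can fix $\alpha>0$ with $k(\mu_*+\alpha)\ge k(\mu_*)-\frac12c_2\delta\sqrt\lambda$. For small $\varepsilon$, we have $\mu\le\mu_*+\alpha$ on an interval $(\pi-x_0,\pi)$ of fixed length. Take $W$ and $V$ to be multiples of its first Dirichlet eigenfunction, extended by zero. Using $\langle\mathsf K^{-1}V,V\rangle\ge\|V\|^4/\langle\mathsf KV,V\rangle$, we find that
$$n_l\ge1\qquad\text{whenever }l\ge2\text{ and }l+\pi/x_0\le k(\mu_*+\alpha).$$
If $\delta^2\lambda\ge C_0$ with $C_0$ large, (5.4) shows that $l=n_2+2$ satisfies this condition. Then (5.2) gives $n_2\ge n_2+1$, a contradiction. ∎

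## 6 Technical Results

### 6.1 Proof of Lemma 3.1

We need the left side of (3.2), minus $\ell\zeta Y_2$, to be positive definite in $(Y,\zeta)$. This condition is open in $A$ and convex in $(G,\ell)$. By a partition of unity, it suffices to treat a single matrix $A$. We take $\ell=G_{22}+A_{22}$. The form in question is then
$$Y\cdot GAY+(G_{21}+A_{21})\zeta Y_1+\zeta^2.$$

Suppose first that $A_{22}>0$. We have
$$\inf_{t>0}\frac{(A_{12}+tA_{21})^2}t=4\max(A_{12}A_{21},0)<4A_{11}A_{22}.$$
So $\operatorname{diag}(1,t)A$ has positive definite symmetric part for some $t>0$. A large multiple of $\operatorname{diag}(1,t)$ serves as $G$.

Suppose now that $A_{22}\le0$. Then $\varrho:=-A_{12}A_{21}=\det A+A_{11}|A_{22}|$ is positive. Since $|A_{22}|<A_{11}$, we can choose $t>0$ with $t|A_{22}|<\det A<tA_{11}$. Put
$$G_{11}=A_{21}^2(t+|A_{22}|)/\varrho,\qquad G_{12}=G_{21}=-A_{21},\qquad G_{22}=A_{11}+t.$$
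Then $G$ is positive definite, $\ell=\operatorname{tr}A+t>0$, and the form equals
$$\varrho^{-1}A_{21}^2(tA_{11}-\det A)Y_1^2+(\det A-t|A_{22}|)Y_2^2+\zeta^2.\qquad∎$$

### 6.2 Proof of (4.2) and Lemma 3.2

Let $G=G(A(v))$, $Y=-\xi_{xx}$, $\zeta=\varepsilon^{-1}\gamma^0\xi_2$, and
$$\mathcal E=\int G\xi_x\cdot\xi_x+\varepsilon^{-1}\gamma^0\xi_2^2+|\xi|^2.$$
Then $\mathcal E$ is comparable to $[\xi]_\varepsilon^2$, and $\xi_t=-(AY+\zeta e_2)+\mathfrak f$. Differentiating gives
$$
\tfrac12\mathcal E'=\int(GY+\zeta e_2)\cdot\xi_t+\int(\xi-G_x\xi_x)\cdot\xi_t+\tfrac12\int\big(G_t\xi_x\cdot\xi_x+\varepsilon^{-1}\gamma^0_t\xi_2^2\big).
$$
The last two integrals are at most $C_R\mathcal E^{1/2}(\|\xi\|_\varepsilon+\|\mathfrak f\|)$. To the first we apply (3.2), noting that integration by parts gives $\int\ell\zeta Y_2\ge-C_R\mathcal E$. Hence
$$\mathcal E'+c\|\xi\|_\varepsilon^2\le C_R\mathcal E+C\|\mathfrak f\|^2,$$
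with $c,C$ independent of $R$. This proves (4.2).

Now let $z$ be as in Lemma 3.2. It is smooth for $t>0$, and $\|z_t\|\le C$. The function $\partial_x^mz$ solves (4.1) with a forcing $\mathfrak f_m$. Write $\gamma r=\gamma^0r+\gamma^1r^2$. The product rule gives $\|\mathfrak f_1\|\le C$ and, for $m\ge2$,
$$\|\mathfrak f_m\|\le C(\|z\|_{H^m})\big(1+\|z\|_{H^{m+1}}+\varepsilon^{-1}\|r\|_{H^{m-1}}\big).$$
Interpolation gives $[\xi_x]_\varepsilon\le C\|\xi\|_\varepsilon$.

We work on time intervals of length at most one. Estimate (4.2) with $m=1$ bounds $\int\|z_x\|_\varepsilon^2$. In an interval of length $t$ there is therefore a time at which $[z_{xx}]_\varepsilon^2\le C/t$. Starting from that time, (4.2) with $m=2$ gives the $H^3$ bound. Repeating the argument bounds all $H^m$ norms for $t\ge t_0/2$.

On that range, $r_t+\varepsilon^{-1}\gamma r$ and $\gamma$ are bounded in every $C^m$ norm in $x$. Differentiating this ODE successively in $x$ gives $\|r(t)\|_{C^m}\le C(\varepsilon+e^{-c(t-t_0/2)/\varepsilon})$. This is $O(\varepsilon)$ for $t\ge t_0$. ∎

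### 6.3 Proof of Proposition 3.1

*Extension.* We use Zarantonello's device for turning a monotone map into a contraction. Put $\Gamma(U)=\Lambda U+L^{-3}(F(U)+\lambda U)$. By (M),
$$\|D\Gamma\,\eta\|^2\le(1-L^{-4})\|\Lambda\eta\|^2.$$
Let $\chi$ be smooth and convex on $[0,4)$, zero on $[0,3]$, and tending to infinity at $4$. Let $\Pi(U)$ be the minimizer of
$$U'\longmapsto\chi(\mathfrak q(U'))+\tfrac12\|\Lambda(U-U')\|^2.$$
Then $\Pi=(I+\nabla(\chi\circ\mathfrak q))^{-1}$ maps $X_1$ into $\mathcal O_4$. It is smooth by the inverse function theorem, $1$-Lipschitz by convexity, and the identity on $\mathcal O_3$. Define
$$\hat\Gamma=\Gamma\circ\Pi,\qquad\hat F=-\lambda-L^3\Lambda+L^3\hat\Gamma.$$
The map $\hat\Gamma:X_1\to X$ is a contraction. Hence $\hat F$ satisfies (M) everywhere, with a constant depending only on $L$.

*Fixed point.* For $\tilde U=e^{\lambda\tau}U$, the equation becomes
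$$\tilde U_\tau+L^3\Lambda\tilde U=L^3f,\qquad f=e^{\lambda\tau}\hat\Gamma(e^{-\lambda\tau}\tilde U).$$
Given $f\in L^2(\mathbb R_-;X)$ and $P\tilde U(0)=U_-$, the linear equation has a unique solution in $L^2(\mathbb R_-;X_1)\cap H^1(\mathbb R_-;X)$. In an eigenbasis, each component of $\Lambda\tilde U$ is the convolution of the corresponding component of $f$ with a kernel of $L^1$ norm one. For negative eigenvalues there is also a homogeneous term. Thus
$$\|\Lambda\tilde U\|_{L^2}\le\|f\|_{L^2}+\sqrt\lambda\|U_-\|.\tag{6.1}$$
The nonlinear problem therefore has a unique solution. We set $\Phi(U_-)=U(0)$.

The difference quotients of $\tilde U$ with respect to $U_-$ are given by uniformly convergent Neumann series, whose terms involve multiplication by averages of $D\hat\Gamma$. By dominated convergence, these multiplication operators are strongly continuous in $\tilde U\in L^2(X_1)$. So the partial derivatives exist and are continuous. As $PX$ is finite-dimensional, $\tilde U$ is $C^1$ in $U_-$ with values in $L^2(X_1)\cap H^1(X)$, which embeds in $C_b(X_{1/2})$.

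*Cone property and invariance.* Let $\eta$ be the difference of two such solutions. By (M), $e^{2\lambda\tau}\langle\Lambda\eta,\eta\rangle$ is nonincreasing. It tends to zero at $-\infty$, which gives (b).

For the difference of any two solutions, put $e=\langle(\Lambda+2\lambda)\eta,\eta\rangle\ge\lambda\|\eta\|^2$. Then (M) gives
$$e'+c\|\Lambda\eta\|^2\le C\lambda^2\|\eta\|^2.\tag{6.2}$$
Uniqueness of the fixed point shows that $\mathcal M$ is backward invariant. By (6.2) and (b), the continuous map $U_-\mapsto PU(-\tau)$ satisfies a lower Lipschitz bound for each $\tau>0$. It is injective and proper, so by invariance of domain it is a homeomorphism of $PX$. Hence $\mathcal M$ carries a flow.

*Pointwise estimate.* Let $I_\tau=(\tau-3/\lambda,\tau)$. Multiplying (6.2) by the square of a cutoff in time gives
$$\|\Lambda\eta\|_{L^2(\tau-1/\lambda,\tau)}\le C\lambda\|\eta\|_{L^2(\tau-2/\lambda,\tau)}.$$
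Applied to difference quotients in time, this yields $\|\Lambda U_\tau\|_{L^2(\tau-1/\lambda,\tau)}\le C\lambda\|U_\tau\|_{L^2(I_\tau)}$ for every solution.

For $\eta=U-U^*$ we also have $\|U^*_\tau\|\le\|U_\tau\|+C\lambda\|\Lambda\eta\|$. Interpolation in time therefore gives
$$\|\Lambda\eta(\tau)\|^2\le C\lambda^2\|\Lambda\eta\|_{L^2(I_\tau)}\big(\|\Lambda\eta\|_{L^2(I_\tau)}+\|U_\tau\|_{L^2(I_\tau)}\big).\tag{6.3}$$
In particular, $\Phi$ is continuous into $X_1$. This completes (a).

*Tracking.* In (c), extend $U$ by the constant $U(0)$ to negative times. The extension solves the equation up to an error that is supported in $\tau<0$ and bounded by $B_0$. Using (6.1) on $(-\infty,\tau_1]$ and the contraction property, we obtain
$$\|e^{\lambda\tau}\Lambda\eta\|_{L^2}+\|(e^{\lambda\tau}\eta)_\tau\|_{L^2}\le C\sqrt\lambda\,B_0.$$
The first claim of (c) follows by taking the trace at $\tau_1$. The second follows from (6.3).

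*Equilibria.* A constant solution belongs to the weighted space, so it lies on $\mathcal M$. The tangent space there consists of the values at $0$ of those solutions of the linearized equation for which $e^{\lambda\tau}\Lambda\eta\in L^2(\mathbb R_-;X)$. This space is finite-dimensional and invariant. It is therefore the span of the generalized eigenvectors whose eigenvalues have real part greater than $-\lambda$. This proves (d). ∎
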